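\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\La}{\Lambda^\alpha}

\title[Exact asymptotics for fractional rarefaction waves]{Exact Decay Rates and Corner Layers for Fractional Burgers Rarefaction Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact rate at which solutions of the fractional Burgers equation with dissipation of order $\alpha\in(1,2)$ approach a rarefaction wave. Phan and Stefanov identified the algebraic exponent and left open whether a logarithmic factor is needed. We show that it is needed for every initial datum in their class. For $p>1/(\alpha-1)$, the $L^p$ error is asymptotic to an explicit positive constant times $t^{-(\alpha-1-1/p)/\alpha}(\log t)^{(1+1/p)/\alpha}$. The error is carried by two explicit layers, of width comparable to $(t\log t)^{1/\alpha}$, at the edges of the fan. Once these are subtracted, the remainder decays with no logarithmic loss, at a rate that cannot be improved. The results hold for every smooth uniformly convex flux. We also obtain the exact growth of the error for $1\le p\le1/(\alpha-1)$. The proof combines an explicit approximate solution with a truncation estimate whose level varies in time.
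\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem setting and main result}

This paper concerns the large-time behavior of bounded solutions of
\begin{equation}\label{eq:main}
u_t+\La u+f(u)_x=0\quad\text{in }(0,\infty)\times\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\alpha\in(1,2)$, the operator $\La$ has symbol $|\xi|^\alpha$, and $f\in C^\infty(\R)$ satisfies $f''\ge c_0>0$. The fractional Burgers equation is the case $f(u)=u^2/2$.

Fix $u_-<u_+$, and let $w_0^R$ equal $u_-$ for $x<0$ and $u_+$ for $x\ge0$. Put
\[
\sigma_\pm=f'(u_\pm),\qquad b=(f')^{-1},\qquad b_\pm=\frac1{f''(u_\pm)},\qquad
a(y)=\min\{\max\{y,\sigma_-\},\sigma_+\}.
\]
The inviscid rarefaction wave issuing from $w_0^R$ is $w^R(t,x)=b(a(x/t))$. We denote by $v$ the solution of \eqref{eq:main} with datum $w_0^R$. Throughout,
\[
\beta=\alpha-1,\qquad q=\frac1\beta,\qquad \gamma_p=\frac{\alpha-1-1/p}{\alpha},\qquad
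k=\frac{\Gamma(\beta)}{\pi}\sin\frac{\pi\alpha}2,\qquad \kappa=\frac{k\beta}{\alpha}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and
$\|z\|_{q,\infty}=\sup_{\lambda>0}\lambda|\{|z|>\lambda\}|^{1/q}$
for the quasi-norm of the scaling-critical space $L^{q,\infty}(\R)$. Also $r^+=\max\{r,0\}$, $\jb y=1+|y|$, and $\log^+y=\log\max\{y,1\}$. Constants $C$ depend only on $\alpha$, $f$, $u_\pm$, and on any parameters shown as subscripts.

The description of $u-w^R$ involves a length and a shape. The length $\ell=\ell(t)\in(0,t)$ is the unique solution of
\begin{equation}\label{eq:ell}
\ell^\alpha=k\,t\,L,\qquad L=\log(t/\ell).
\end{equation}
It satisfies $\ell\sim(\kappa t\log t)^{1/\alpha}$ as $t\to\infty$. The shape $H:\R\to(0,1]$ is defined by
\begin{equation}\label{eq:H}
H^{-q}-H=y\quad\text{for }y\ge0,\qquad H^{-\beta}-H=-y\quad\text{for }y\le0.
\end{equation}
The corner layer $E$ and the corrected wave $W$ are
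\begin{align}
E(t,x)&=\frac\ell t\,H\Bigl(\frac x\ell\Bigr)\Bigl(1-\frac{\log^+(x/\ell)}{L}\Bigr)^+,\label{eq:E}\\
W(t,x)&=w^R(t,x)-b_+E(t,x-\sigma_+t)+b_-E(t,\sigma_-t-x).\label{eq:W}
\end{align}
Finally, set $N_\infty=\max\{b_+,b_-\}$ and, for $q<p<\infty$,
\[
N_p=(b_+^p+b_-^p)^{1/p}\Bigl(\frac p{p-q}+\frac p{p-\beta}-\frac{2p}{p+1}\Bigr)^{1/p}>0 .
\]

\begin{theorem}\label{thm:main}
Let $u_0\in L^\infty(\R)$ with $M=\|u_0-w_0^R\|_{q,\infty}<\infty$, and let $p\in(q,\infty]$. For all $t\ge1$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:remainder}
\|u(t)-W(t)\|_{q,\infty}\le C(1+M),\qquad
\|u(t)-W(t)\|_p\le C_p(1+M)\,t^{-\gamma_p},
\end{equation}
and
\begin{equation}\label{eq:two-term}
\Bigl|\,\|u(t)-w^R(t)\|_p-N_p\frac{\ell^{1+1/p}}t\Bigr|\le C_p(1+M)\,t^{-\gamma_p}.
\end{equation}
In particular,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\|u(t)-w^R(t)\|_p}{t^{-\gamma_p}(\log t)^{(1+1/p)/\alpha}}=N_p\,\kappa^{(1+1/p)/\alpha}.
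\end{equation}
\end{theorem}

For the Burgers flux $b_\pm=1$, so the limit depends neither on the datum nor on the end states. For example,
\[
\|u(t)-w^R(t)\|_\infty\sim\Bigl(\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi\alpha}\Bigr)^{1/\alpha}
t^{-(\alpha-1)/\alpha}(\log t)^{1/\alpha}.
\]
The next theorem extends \eqref{eq:limit} to a larger class of data. It also shows that this class and the remainder estimate are optimal.

\begin{theorem}\label{thm:optimal}
Let $p\in(q,\infty]$.
\begin{itemize}
\item[\textup{(i)}] The limit \eqref{eq:limit} holds for every $u_0\in L^\infty(\R)$ such that
\begin{equation}\label{eq:class}
\lambda\,|\{|u_0-w_0^R|>\lambda\}|^{1/q}=o\bigl(\log(1/\lambda)\bigr)\qquad\text{as }\lambda\downarrow0 .
\end{equation}
\item[\textup{(ii)}] Assertion \textup{(i)} is false if $o$ is replaced by $O$ in \eqref{eq:class}.
\item[\textup{(iii)}] There is a bounded $u_0$ with $M<\infty$ and $\limsup_{t\to\infty}t^{\gamma_p}\|u(t)-v(t)\|_p>0$. Hence no profile independent of $u_0$ gives an $L^p$ remainder $o(t^{-\gamma_p})$ for all the data in Theorem~\ref{thm:main}.
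\end{itemize}
\end{theorem}

\subsection{Relation to earlier work}

For $\alpha=2$, rates of convergence to rarefaction waves go back to Harabetian~\cite{Har} and to Hattori and Nishihara~\cite{HN}. With step data, the error for the viscous Burgers equation is $O(t^{-(1-1/p)/2})$ for $p>1$, with no logarithm. This is consistent with the fact that $\kappa\to0$ as $\alpha\uparrow2$.

For $\alpha\in(1,2)$ and the Burgers flux, convergence was proved by Karch, Miao, and Xu~\cite{KMX}, for integrable perturbations of bounded variation and $p>(3-\alpha)/(\alpha-1)$. The closest result to ours is that of Phan and Stefanov~\cite[Theorem~1.1]{PS1}. For the Burgers flux and the data of Theorem~\ref{thm:main}, they proved
\begin{equation}\label{eq:PS}
\|u(t)-w^R(t)\|_p\le C_p(1+M)\,t^{-\gamma_p}\,[1+\log(2+t)],\qquad t\ge1,\quad p>q .
\end{equation}
They also proved the lower bound $ct^{-\gamma_p}$ for one step datum \cite[Remark~1.2]{PS1}. Whether a logarithm is necessary is stated as an open question there, and again in their sequel~\cite{PS2}.

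Theorem~\ref{thm:main} answers this question. A logarithm is present for every admissible datum, and its exact power is $(1+1/p)/\alpha<1$. An upper bound with this power, though not stated in \cite{PS1}, follows by interpolating the weak-norm and supremum estimates inside their proofs. The new points are the matching lower bound, the constant, the profile $W$, and the logarithm-free estimate \eqref{eq:remainder}, together with the extension to convex fluxes and to the class \eqref{eq:class}.

For $\alpha\le1$ the leading profile is no longer $w^R$; see Alibaud, Imbert, and Karch~\cite{AIK}. For equations with classical diffusion, De Nitti, Ignat, and Quir\'os~\cite{DIQ} show that initial data with power tails can lead to self-similar inviscid profiles, with logarithmic corrections for tails of order $1/|x|$. Our function $H$ comes from an inviscid profile of this type. Here, however, the tail is produced by the diffusion itself, and it dominates the tail of the datum.

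Several of our tools are borrowed. The use of $L^{q,\infty}$, of the truncations $(|z|-\lambda)^+$, and of the Oleinik inequality~\cite{Ol} to pass from $L^{q,\infty}$ to $L^\infty$ follows \cite{PS1}. Contraction of all truncations is the idea behind the completely accretive operators of B\'enilan and Crandall~\cite{BC}, and it is also used in \cite{DIQ}. Composing a Burgers profile with $(f')^{-1}$ is a device of Matsumura and Nishihara~\cite{MN}. The summation over scales in Lemma~\ref{lem:critical} is the usual one from real interpolation~\cite[Chapter~3]{BL}.

\subsection{Approach and further estimates}

The following heuristic explains \eqref{eq:ell}; it is not used in the proofs. Take the Burgers flux and $u_+=0$. For $x>0$,
\[
\La w^R(s,x)=\frac ks\bigl(x^{-\beta}-(x+|u_-|s)^{-\beta}\bigr).
\]
Integration in $s$ suggests the tail $u\approx-kx^{-\beta}\log(t/x)$ for $x\ll t$. Convection becomes important where $t|u|\approx x$, that is, at $x\approx\ell$. On this scale the effective viscosity $t/\ell^\alpha$ is of order $1/\log t$. So $u$ should resemble the inviscid solution with datum $-kLx^{-\beta}$ on $x>0$, and the method of characteristics then gives \eqref{eq:H}.

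The residual in \cite{PS1} behaves like $t^{-1}|x|^{-\beta}$ near each corner. It is of critical size on all intermediate scales at once, so integrating in time costs a logarithm. We construct an approximate solution whose residual at time $t$ is concentrated on the two scales $\ell(t)$ and $t$. Both scales grow with $t$, and the contributions of different times then sum to a bounded quantity in $L^{q,\infty}$. We compare the approximate solution with the exact monotone solution $v$, so it need not be monotone itself.

The same estimates determine the error at and below the critical exponent. Let $g=\La w^R(1,\cdot)$. For the Burgers flux, $g(y)=k(|y-u_+|^{-\beta}-|y-u_-|^{-\beta})$. Define
\begin{equation}\label{eq:zeta}
\zeta(y)=
\begin{cases}
-g(y)/(1-\beta),&\sigma_-<y<\sigma_+,\\[2pt]
\displaystyle-\int_1^\infty r^{\beta-1}g\bigl(\sigma_\pm+r(y-\sigma_\pm)\bigr)\,dr,&\pm(y-\sigma_\pm)>0 .
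\end{cases}
\end{equation}

\begin{theorem}\label{thm:below}
Let $p\in[1,q]$, $u_0\in L^\infty(\R)$, and $u_0-w_0^R\in L^p(\R)$. If $p<q$, then $0<\|\zeta\|_p<\infty$ and
\[
\|u(t)-w^R(t)-t^{-\beta}\zeta(\cdot/t)\|_p=o(t^{1/p-\beta}),
\]
so that $\|u(t)-w^R(t)\|_p\sim\|\zeta\|_p\,t^{1/p-\beta}$ as $t\to\infty$. If $p=q$, then
\[
\|u(t)-w^R(t)\|_q\sim\kappa\,(\beta/\alpha)^{2\beta}\,(b_+^q+b_-^q)^{1/q}\,(\log t)^\alpha .
\]
\end{theorem}

Thus the logarithm in the upper bound of \cite[Remark~1.4]{PS1} for $1<p<q$ can be removed, while the power $(\log t)^\alpha$ in \cite[Lemma~2.13]{PS1} is sharp.

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the comparison lemmas, the construction of the approximate solution, and the critical estimate. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:app} treats planar waves and a radiating-gas model, for which we settle an optimality conjecture from \cite{PS2}.

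\section{Preliminary analysis and estimates}\label{sec:prelim}

\subsection{Existence and comparison}

We use the following result of Droniou, Gallou\"et, and Vovelle~\cite[Theorem~1.1]{DGV}.

\begin{theorem}\label{thm:exist}
For $u_0\in L^\infty(\R)$, problem \eqref{eq:main} has a unique bounded mild solution. It is a smooth classical solution for $t>0$, and all its derivatives are bounded on $[\tau,T]\times\R$ whenever $0<\tau<T$. Moreover, $\|u(t)\|_\infty\le\|u_0\|_\infty$, and $u(t)\to u_0$ in $L^1_{\rm loc}$ as $t\downarrow0$.
\end{theorem}

If $\phi'$ and $\phi''$ are bounded, we use the standard representation
\begin{equation}\label{eq:integral}
\La\phi(x)=\alpha\beta k\int_0^\infty\frac{2\phi(x)-\phi(x+h)-\phi(x-h)}{h^{1+\alpha}}\,dh .
\end{equation}
It converges also for linearly growing $\phi$, and it vanishes on affine functions. The numerator equals $-\int(h-|y|)^+\phi''(x+y)\,dy$, and its $L^p$ norm is at most $\min\{h^2\|\phi''\|_p,2h\|\phi'\|_p\}$. Hence
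\begin{equation}\label{eq:riesz}
\|\La\phi\|_p\le C(\|\phi'\|_p+\|\phi''\|_p),\qquad
\La\phi=-k\,|\cdot|^{-\beta}*\phi''\quad\text{if }\phi''\in L^1 .
\end{equation}
By mollification, the last formula remains valid in distributions if $\phi$ is Lipschitz and $\phi''$ is a finite measure.

Call a bounded function $z$ on $[s,T]\times\R$ \emph{regular} if $z,z_t,z_x,z_{xx}$ are continuous and bounded on $[\tau,T]\times\R$ for each $\tau>s$, and $z(t)\to z(s)$ in $L^1_{\rm loc}$ as $t\downarrow s$. The next lemma is a form of the usual $L^1$ contraction; compare \cite{DI}.

\begin{lemma}\label{lem:linear}
Let $z$ be regular on $[s,T]\times\R$. Let $c$ be bounded, with $c_x$ bounded on $[\tau,T]\times\R$ for each $\tau>s$. If $h\ge0$ is measurable and $z_t+\La z+(cz)_x\le h$ on $\{z>0\}$, then
\[
\int_\R z(T)^+\,dx\le\int_\R z(s)^+\,dx+\int_s^T\!\!\int_\R h\,dx\,dt .
\]
\end{lemma}

\begin{proof}
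Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[\varepsilon,\infty)$. Then $|r\eta'(r)-\eta(r)|\le\varepsilon$. By convexity and \eqref{eq:integral}, $\La\eta(z)\le\eta'(z)\La z$. Therefore
\[
\eta(z)_t+\La\eta(z)+(c\,\eta(z))_x\le h+\varepsilon|c_x| .
\]
Let $\varphi_R(x)=(1+x^2/R^2)^{-1}$ with $R\ge1$. Splitting the integral \eqref{eq:integral} at $|x|/2$ gives $|\La\varphi_1|\le C\varphi_1$. By scaling, $|\varphi_R'|+|\La\varphi_R|\le C\varphi_R/R$. Multiply the inequality by $\varphi_R$, integrate over $[\tau,t]\times\R$, and let first $\varepsilon\downarrow0$ and then $\tau\downarrow s$. Gronwall's inequality yields
\[
\int z(T)^+\varphi_R\le e^{C(1+\|c\|_\infty)(T-s)/R}\Bigl(\int z(s)^++\iint h\Bigr).
\]
Now let $R\to\infty$.
\end{proof}

We shall apply the lemma to differences $z=U_1-U_2$, writing
\begin{equation}\label{eq:c}
f(U_1)-f(U_2)=cz,\qquad c=\int_0^1f'(U_2+\tau z)\,d\tau .
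\end{equation}

\begin{corollary}\label{cor:comparison}
Ordered initial data give ordered solutions of \eqref{eq:main}, and every bounded solution satisfies $u_x\le1/(c_0t)$. Moreover,
\begin{equation}\label{eq:v}
v_x\ge0,\qquad u_-\le v\le u_+,\qquad \|v(t)-w_0^R\|_1\le C(1+t).
\end{equation}
\end{corollary}

\begin{proof}
Comparison follows from Lemma~\ref{lem:linear} with $h=0$. Comparing $v$ with its translates and with constants gives the first two statements in \eqref{eq:v}. For the third, take a smooth function $S(x)$ equal to $w_0^R$ for $|x|\ge1$. By \eqref{eq:riesz}, $h=|\La S+f(S)_x|$ belongs to $L^1(\R)$, and we apply the lemma to $\pm(v-S)$.

For the slope bound, fix $s>0$. Put $\psi(t)=1/(c_0(t-s+\varepsilon))$, with $\varepsilon$ so small that $u_x(s)\le\psi(s)$. The function $z=u_x-\psi$ satisfies
\[
z_t+\La z+(f'(u)z)_x=c_0\psi^2-f''(u)\psi u_x\le0\quad\text{on }\{z>0\}.
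\]
Hence $u_x\le\psi$ for $t\ge s$. Let $\varepsilon\downarrow0$ and then $s\downarrow0$.
\end{proof}

For $\lambda\ge0$, put $Y_\lambda(z)=\int_\R(|z|-\lambda)^+dx=\int_\lambda^\infty|\{|z|>r\}|\,dr$. For $\lambda>0$ and $1<p<\infty$,
\begin{equation}\label{eq:Y}
\lambda|\{|z|>2\lambda\}|\le Y_\lambda(z)\le\frac{\lambda^{1-q}}{q-1}\|z\|_{q,\infty}^q,\qquad
\|z\|_p^p=p(p-1)\int_0^\infty\lambda^{p-2}Y_\lambda(z)\,d\lambda .
\end{equation}
We write $\mathcal N(U)=U_t+\La U+f(U)_x$ for the residual of a function $U$.

\begin{lemma}\label{lem:truncation}
Let $s\ge0$ and let $U$ be regular on $[s,T]\times\R$. Suppose that $|\mathcal N(U)|\le h(t,x)+\nu(t)$, where $h\ge0$, and $\nu\ge0$ is continuous. For $\lambda\ge0$, put $\mu(t)=\lambda+\int_s^t\nu$. Then
\[
Y_{\mu(T)}\bigl(U(T)-v(T)\bigr)\le Y_\lambda\bigl(U(s)-v(s)\bigr)+2\int_s^T\!\!\int_\R h\,dx\,dt .
\]
\end{lemma}

\begin{proof}
We have $\mathcal N(v\pm\mu)=\pm\nu+[f'(v\pm\mu)-f'(v)]v_x$. Since $f'$ is increasing and $v_x\ge0$, it follows that
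\[
\mathcal N(U)-\mathcal N(v+\mu)\le h,\qquad \mathcal N(v-\mu)-\mathcal N(U)\le h .
\]
Apply Lemma~\ref{lem:linear} to $U-(v+\mu)$ and to $(v-\mu)-U$, and add the results.
\end{proof}

Taking $U=u$ and $h=\nu=0$, and using \eqref{eq:Y}, we obtain for $\lambda\ge0$ and $1\le p\le\infty$
\begin{equation}\label{eq:contraction}
\begin{gathered}
Y_\lambda(u(t)-v(t))\le Y_\lambda(u_0-w_0^R),\\
\|u(t)-v(t)\|_p\le\|u_0-w_0^R\|_p,\qquad \|u(t)-v(t)\|_{q,\infty}\le C\|u_0-w_0^R\|_{q,\infty}.
\end{gathered}
\end{equation}
Together with \eqref{eq:v}, this gives $\|u(t)-w^R(t)\|_p\le\|u_0-w_0^R\|_p+C$ for $t\le1$. From now on, the profiles are considered only for $t\ge1$.

\subsection{The corner profile}

Equation \eqref{eq:ell} is equivalent to $kLe^{\alpha L}=t^\beta$. Thus $L$ is smooth and increasing, $L\ge L(1)>0$, and $L\sim(\beta/\alpha)\log t$. Setting $\theta=t\ell'/\ell=1-tL'$ and differentiating, we find
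\begin{equation}\label{eq:theta}
\theta=\frac{L+1}{\alpha L+1}\in\Bigl(\frac1\alpha,1\Bigr),\qquad
1-\alpha\theta=-\frac{1-\theta}L,\qquad
\frac\ell t=kL\ell^{-\beta},\qquad \ell^{-\alpha}\le\frac Ct .
\end{equation}

Put $G(y)=H(y)+(-y)^+$. By \eqref{eq:H}, $G$ is the smooth positive solution of
\[
G^{-q}-G=y,\qquad y\in\R,
\]
and $H=G^{-q}$ for $y\le0$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
\omega_\pm(y)=\chi(\pm y)|y|^{-\beta},\qquad \omega=\omega_++\omega_-,\qquad
J=\frac{qG}{q+G^{q+1}},\qquad \mathcal X=L^1(\R)\cap L^\infty(\R).
\]

\begin{lemma}\label{lem:G}
For $j=0,1,2$,
\begin{equation}\label{eq:Hdecay}
|H^{(j)}(y)|\le C\jb y^{-\beta-j}\ \ (y>0),\qquad |H^{(j)}(y)|\le C\jb y^{-q-j}\ \ (y<0).
\end{equation}
For $y\ge1$, $|H(y)-y^{-\beta}|\le Cy^{-\alpha-\beta}$. Moreover, $J-\omega_+\in\mathcal X$ and $\La G+k\omega\in\mathcal X$.
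\end{lemma}

\begin{proof}
We have $G\sim y^{-\beta}$ as $y\to+\infty$ and $G\sim|y|$ as $y\to-\infty$. Also,
\[
G'=-\frac1{1+qG^{-q-1}},\qquad G''=\frac{q(q+1)G^{-q-2}}{(1+qG^{-q-1})^3}.
\]
These formulas give \eqref{eq:Hdecay} and $\int G''=1$. For $y>0$ we have $H=(y+H)^{-\beta}$, so $0\le y^{-\beta}-H\le\beta y^{-\alpha}H$. It follows that $J=y^{-\beta}+O(y^{-\alpha-\beta})$ at $+\infty$, while $J=O(|y|^{-q})$ at $-\infty$. Hence $J-\omega_+\in\mathcal X$.

By \eqref{eq:riesz}, $\La G$ is bounded, and for $|y|\ge2$,
\[
\La G(y)+k|y|^{-\beta}=-k\int\bigl(|y-r|^{-\beta}-|y|^{-\beta}\bigr)G''(r)\,dr .
\]
Here $0<G''\le C\jb r^{-2-\beta}$. The region $|r|\le|y|/2$ contributes at most $C|y|^{-\alpha}\int|r|G''\le C|y|^{-\alpha}$. The remaining region contributes at most $C|y|^{-1-2\beta}$. Both bounds are integrable at infinity.
\end{proof}

For $\rho>0$, write $[\phi]_\rho(x)=\rho^{-\beta}\phi(x/\rho)$. The approximate solution near one corner is
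\begin{equation}\label{eq:B}
\begin{gathered}
B=B^0+Q,\qquad B^0(t,x)=-\frac\ell tG\Bigl(\frac x\ell\Bigr),\qquad Q=[\Theta]_\ell-[\Theta]_t,\\
\Theta(y)=k\,\omega_+(y)\log|y|-\frac k{1-\beta}\,\omega_-(y).
\end{gathered}
\end{equation}
The function $B$ is smooth. Its deviation from the one-sided fan is
\[
P=B-\min\{x/t,0\}=-\frac\ell tH\Bigl(\frac x\ell\Bigr)+Q .
\]
For the rest of this subsection, $y=x/\ell$. We have $|\partial_x^j[\Theta]_\rho|\le C|x|^{-\beta-j}\log(2+|x|/\rho)\one_{|x|\ge\rho}$, and $\ell<t$. Therefore
\begin{equation}\label{eq:Q}
|\partial_x^jQ|\le C\ell^{-\beta-j}\jb y^{-\beta-j}\log(2+|y|),\qquad j=0,1,2 .
\end{equation}
The logarithm can be omitted for $x<0$. Put $\delta=(\sigma_+-\sigma_-)/2$.

\begin{lemma}\label{lem:P}
For $t\ge1$, we have $P(t)\in L^1(\R)$ and
\begin{gather}
|P|+E\le C\ell/t,\qquad |P_x|+|E_x|\le C/t,\qquad \|P_x\|_1\le C,\label{eq:P1}\\
|P+E|\le C|x|^{-\beta},\qquad E\le C|x|^{-\beta}\min\bigl\{L,\,1+\log^+(t/|x|)\bigr\},\label{eq:P2}\\
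E+|P|+|xP_x|\le Ct^{-\beta}|x/t|^{-q}\qquad\text{for }x\le-\delta t .\label{eq:P3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:P1} follow from \eqref{eq:theta}, \eqref{eq:Hdecay}, and \eqref{eq:Q}. For $x\le-2t$ we have $Q=0$. For $x\ge2t$ we have $Q=kLx^{-\beta}$, so $P=-(\ell/t)(H(y)-y^{-\beta})$. Lemma~\ref{lem:G} now gives $P(t)\in L^1$.

By \eqref{eq:theta}, the definition of $E$ can be written as
\begin{equation}\label{eq:Ealt}
E=\frac\ell tH(y)-k\ell^{-\beta}H(y)\min\{\log^+y,L\}.
\end{equation}
For $x\le\ell$, this gives $P+E=Q=O(|x|^{-\beta})$. For $x>\ell$, we have $Q=kx^{-\beta}\min\{\log y,L\}+O(x^{-\beta})$, because $\chi(r)\log r-\log^+r$ is bounded. Since $|H(y)-y^{-\beta}|\log y\le Cy^{-\beta}$, the first bound in \eqref{eq:P2} follows.

Next, $E\le kL\ell^{-\beta}H(y)\le CL|x|^{-\beta}$. If $|x|\le\ell$, then $L\le\log(t/|x|)$. If $x\ge\ell$, then $E=k\ell^{-\beta}H(y)\log^+(t/x)$. If $x\le-\ell$, then $E\le C|x|^{-\beta}|y|^{\beta-q}L$ and $L\le\log^+(t/|x|)+\log|y|$. These three cases give the second bound in \eqref{eq:P2}.

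Finally, $\ell^{1+q}=(ktL)^q$, so
\[
\frac\ell t|y|^{-q}=\frac{(kL)^q}t\,|x/t|^{-q}\le Ct^{-\beta}|x/t|^{-q}.
\]
This controls the terms involving $H$ in \eqref{eq:P3}. For the others, recall that $|Q|+|xQ_x|\le C|x|^{-\beta}$ for $x<0$, and that $Q=0$ for $x\le-2t$.
\end{proof}

\subsection{Interpolation inequalities}

\begin{lemma}\label{lem:interp}
Let $t\ge1$ and $N\ge1$.
\begin{itemize}
\item[\textup{(i)}] If $z$ is locally Lipschitz and $z_x\le K/t$ almost everywhere, then
\begin{equation}\label{eq:triangle}
\|z\|_\infty\le\lambda+\bigl(2KY_\lambda(z)/t\bigr)^{1/2}\qquad\text{for all }\lambda>0 .
\end{equation}
If also $\|z\|_{q,\infty}\le N$, then $\|z\|_p\le C_{p,K}Nt^{-\gamma_p}$ for $p\in(q,\infty]$.
\item[\textup{(ii)}] If $t^{\beta-1}\|z\|_1+\|z\|_{q,\infty}+\|z\|_\infty\le N$, then $\|z\|_p\le C_pNt^{1/p-\beta}$ for $1\le p<q$, and $\|z\|_q\le CN(1+\log t)^\beta$.
\end{itemize}
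\end{lemma}

\begin{proof}
(i) If $z(x)>\lambda$, then $z(r)\ge z(x)-K(x-r)/t$ for $r<x$. Hence $Y_\lambda(z)\ge t(z(x)-\lambda)^2/(2K)$. If $z(x)<-\lambda$, we argue in the same way to the right of $x$. This proves \eqref{eq:triangle}. The choice $\lambda=Nt^{-\beta/\alpha}$ and \eqref{eq:Y} give $\|z\|_\infty\le C_KNt^{-\beta/\alpha}$. For finite $p>q$, use $\|z\|_p^p\le\frac p{p-q}\|z\|_{q,\infty}^q\|z\|_\infty^{p-q}$.

(ii) We may assume $N=1$ and $p>1$. In $\|z\|_p^p=p\int_0^1\lambda^{p-1}|\{|z|>\lambda\}|\,d\lambda$, bound the measure by $t^{1-\beta}/\lambda$ for $\lambda\le t^{-\beta}$, and by $\lambda^{-q}$ for $\lambda>t^{-\beta}$.
\end{proof}

\subsection{Residual and critical estimates}

Put $\rho_1(t)=\ell(t)$ and $\rho_2(t)=t$. We call a function $F(t,x)$ \emph{negligible} if $F=F_1+F_2$ with measurable $F_i$ such that
\begin{equation}\label{eq:negligible}
\|F_i(t)\|_1\le Ct^{-1}\rho_i^{1-\beta},\qquad \|F_i(t)\|_\infty\le Ct^{-1}\rho_i^{-\beta},\qquad t\ge1 .
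\end{equation}
We write $F\simeq\widetilde F$ if $F-\widetilde F$ is negligible. This class is stable under sums, reflection, time-dependent translations, and multiplication by bounded functions. It contains $t^{-1}[\phi]_\ell$ and $t^{-1}[\phi]_t$ for every $\phi\in\mathcal X$. Let $\mathcal B(A)=A_t+\La A+AA_x$ denote the Burgers residual.

\begin{lemma}\label{lem:corner}
The function \eqref{eq:B} satisfies $\mathcal B(B)\simeq kt^{-1}[\omega]_t$.
\end{lemma}

\begin{proof}
With $y=x/\ell$, we have
\begin{equation}\label{eq:split}
\mathcal B(B)=(B^0_t+B^0B^0_x)+\La B^0+Q_t+\bigl(\min\{x/t,0\}Q\bigr)_x+R,
\end{equation}
where $R=\La Q+\bigl(\tfrac12Q^2-\tfrac\ell tH(y)Q\bigr)_x$. We treat the five terms in order.

Using $G'=-G/(G+qG^{-q})$ and $\theta y+G=\theta G^{-q}+(1-\theta)G$, we compute
\[
B^0_t+B^0B^0_x=\frac\ell{t^2}\bigl[(1-\theta)G+(\theta y+G)G'\bigr]=\frac\ell{t^2}(1-\alpha\theta)J(y).
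\]
By \eqref{eq:theta} and Lemma~\ref{lem:G},
\begin{equation}\label{eq:r1}
B^0_t+B^0B^0_x=-\frac{k(1-\theta)}t[J]_\ell\simeq-\frac{k(1-\theta)}t[\omega_+]_\ell .
\end{equation}
The same lemma gives
\begin{equation}\label{eq:r2}
\La B^0=-\frac1t[\La G]_\ell\simeq\frac kt[\omega_+]_\ell+\frac kt[\omega_-]_\ell .
\end{equation}
Next, $\partial_t[\Theta]_\rho=-(\rho'/\rho)[\beta\Theta+y\Theta']_\rho$. The function $\beta\Theta+y\Theta'-k\omega_+$ is smooth and compactly supported. Hence
\begin{equation}\label{eq:r3}
Q_t\simeq-\frac{k\theta}t[\omega_+]_\ell+\frac kt[\omega_+]_t .
\end{equation}
Similarly, $(\min\{x,0\}[\Theta]_\rho)_x=[(\min\{y,0\}\Theta)']_\rho$. The function $(\min\{y,0\}\Theta)'+k\omega_-$ is smooth and compactly supported. Hence
\begin{equation}\label{eq:r4}
\bigl(\min\{x/t,0\}Q\bigr)_x\simeq-\frac kt[\omega_-]_\ell+\frac kt[\omega_-]_t .
\end{equation}

Since $\Theta',\Theta''\in\mathcal X$, \eqref{eq:riesz} gives $\La\Theta\in\mathcal X$. Thus
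$\La Q=\ell^{-\alpha}[\La\Theta]_\ell-t^{-\alpha}[\La\Theta]_t$
is negligible, because $t^{-\alpha}\le\ell^{-\alpha}\le C/t$. By \eqref{eq:Hdecay} and \eqref{eq:Q}, the other part of $R$ is bounded by
\[
C(\ell^{-\alpha}+t^{-1})\,\ell^{-\beta}\jb y^{-1-2\beta}\log^2(2+|y|),
\]
so it is negligible too. When \eqref{eq:r1}--\eqref{eq:r4} are inserted in \eqref{eq:split}, the coefficients of $[\omega_+]_\ell$ and $[\omega_-]_\ell$ cancel exactly. What remains is $kt^{-1}[\omega]_t$.
\end{proof}

We now join the two corners. Put $\xi_+=x-\sigma_+t$ and $\xi_-=\sigma_-t-x$, and define
\begin{equation}\label{eq:A}
A(t,x)=a(x/t)+P(t,\xi_+)-P(t,\xi_-),\qquad U=b(A).
\end{equation}

\begin{lemma}\label{lem:residual}
The function $U$ is regular on $[1,T]\times\R$ for every $T>1$, and $\mathcal N(U)$ is negligible. Moreover,
\begin{equation}\label{eq:UW}
|U-W|\le C\bigl(|\xi_+|^{-\beta}+|\xi_-|^{-\beta}\bigr).
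\end{equation}
\end{lemma}

\begin{proof}
Set $B_\pm=\sigma_\pm\pm B(t,\xi_\pm)$. Then $A=B_++B_--x/t$, so $A$ is smooth. By \eqref{eq:P1},
\begin{equation}\label{eq:Abounds}
|A|\le C,\qquad |A_x|\le C/t,\qquad \|A_x\|_1\le C .
\end{equation}
By \eqref{eq:Hdecay} and \eqref{eq:Q}, $B_{xx}$ and $P_t$ are bounded on finite time intervals. Hence so are $A_{xx}$ and $A_t$, and $U$ is regular.

Put $D_\pm=B_\pm-x/t=\pm\bigl(P(t,\xi_\pm)-(\xi_\pm)^+/t\bigr)$. Since $\mathcal B(x/t)=0$, expanding $A^2$ gives
\[
\mathcal B(A)=\mathcal B(B_+)+\mathcal B(B_-)+(D_+D_-)_x .
\]
Galilean invariance and reflection give $\mathcal B(B_\pm)(t,x)=\pm\mathcal B(B)(t,\xi_\pm)$. Since $\omega$ is even, Lemma~\ref{lem:corner} yields
\[
\mathcal B(B_+)+\mathcal B(B_-)\simeq kt^{-\alpha}\bigl(\omega(x/t-\sigma_+)-\omega(x/t-\sigma_-)\bigr).
\]
The right-hand side is negligible because $\omega'\in\mathcal X$.

Everywhere, $|D_\pm|\le C\jb{x/t}$ and $|\partial_xD_\pm|\le C/t$. Since $\xi_++\xi_-=-2\delta t$, at each point one of $\xi_\pm$ is at most $-\delta t$. For that choice of sign, $|\xi_\pm|/t$ is comparable to $\jb{x/t}$, and \eqref{eq:P3} gives
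\[
|D_\pm|\le Ct^{-\beta}\jb{x/t}^{-q},\qquad |\partial_xD_\pm|\le Ct^{-\alpha}\jb{x/t}^{-q-1}.
\]
Therefore $|(D_+D_-)_x|\le Ct^{-\alpha}\jb{x/t}^{-q}$. As $q>1$, we conclude that $\mathcal B(A)$ is negligible.

Since $f'(U)=A$, we have $\mathcal N(U)=b'(A)\mathcal B(A)+\mathcal C$, where $\mathcal C=\La b(A)-b'(A)\La A$. By \eqref{eq:integral} and Taylor's formula,
\[
|\mathcal C(t,x)|\le C\int_\R\frac{|A(t,x+h)-A(t,x)|^2}{|h|^{1+\alpha}}\,dh .
\]
By \eqref{eq:Abounds}, the increment of $A$ is at most $C\min\{|h|/t,1\}$ pointwise, and at most $C|h|$ in $L^1$. Hence $\|\mathcal C\|_\infty\le Ct^{-\alpha}$ and $\|\mathcal C\|_1\le Ct^{1-\alpha}$. These are the bounds \eqref{eq:negligible} with $i=2$, so $\mathcal N(U)$ is negligible.

To prove \eqref{eq:UW}, write $U-w^R=\bar b\,(P(t,\xi_+)-P(t,\xi_-))$, where $\bar b$ is the mean of $b'$ between $a(x/t)$ and $A$. Then
\[
U-W=\sum_\pm\pm\Bigl[\bar b\,(P+E)(t,\xi_\pm)-(\bar b-b_\pm)E(t,\xi_\pm)\Bigr].
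\]
Since $b_\pm=b'(\sigma_\pm)$, \eqref{eq:P1} gives $|\bar b-b_\pm|\le C(\min\{1,|\xi_\pm|/t\}+\ell/t)$. Now \eqref{eq:UW} follows from \eqref{eq:P2}, because $L\ell/t=Le^{-L}\le1$ and $\min\{1,r\}(1+\log^+(1/r))\le1$ for $r>0$.
\end{proof}

\begin{lemma}\label{lem:critical}
For all $t\ge1$, $\|v(t)-W(t)\|_{q,\infty}\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:UW}, it suffices to bound $z=U-v$. By \eqref{eq:v} and Lemma~\ref{lem:P}, $z(1)\in\mathcal X\subset L^{q,\infty}$. Fix $m>0$. By \eqref{eq:Y},
\[
Y_{m^{-\beta}}(z(1))\le Cm^{1-\beta}.
\]
Write $\mathcal N(U)=F_1+F_2$ as in \eqref{eq:negligible}. We measure the parts with scale below $m$ in $L^1$, and those with scale above $m$ in $L^\infty$. That is, $|\mathcal N(U)|\le h+\nu$ with
\[
h=\sum_{i=1}^2\bigl(1-\chi(\rho_i/m)\bigr)|F_i|,\qquad
\nu(s)=\frac Cs\sum_{i=1}^2\chi\bigl(\rho_i(s)/m\bigr)\rho_i(s)^{-\beta}.
\]
By \eqref{eq:theta}, $1/s\le\alpha\rho_i'(s)/\rho_i(s)$. Changing variables from $s$ to $\rho_i$ gives
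\[
\int_1^\infty\!\!\int_\R h\le C\int_0^{2m}\rho^{-\beta}\,d\rho\le Cm^{1-\beta},\qquad
\int_1^\infty\nu\le C\int_m^\infty\rho^{-1-\beta}\,d\rho\le Cm^{-\beta}.
\]
Lemma~\ref{lem:truncation}, with $\lambda=m^{-\beta}$, now yields $Y_{C_1m^{-\beta}}(z(t))\le Cm^{1-\beta}$, with constants independent of $m$ and $t$. By \eqref{eq:Y}, $|\{|z(t)|>2C_1m^{-\beta}\}|\le Cm$. Since $m>0$ is arbitrary and $\beta q=1$, the lemma follows.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

We first record that the two layers barely overlap. By \eqref{eq:P3}, the part of $E(t,\cdot)$ on $\{x\le-\delta t\}$ has $L^p$ norm at most $Ct^{1/p-\beta}$. The sets $\{\xi_+>-\delta t\}$ and $\{\xi_->-\delta t\}$ are disjoint. Hence, for $1\le p\le\infty$,
\begin{equation}\label{eq:overlap}
\|W(t)-w^R(t)\|_p=(b_+^p+b_-^p)^{1/p}\|E(t)\|_p+O(t^{1/p-\beta}),
\end{equation}
where the prefactor is $\max\{b_+,b_-\}$ if $p=\infty$.

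\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first estimate in \eqref{eq:remainder} follows from \eqref{eq:contraction} and Lemma~\ref{lem:critical}. By \eqref{eq:P1}, $|W_x|\le C/t$. Corollary~\ref{cor:comparison} therefore gives $(u-W)_x\le C/t$, and Lemma~\ref{lem:interp}(i) yields the second estimate.

For $p>q$, the function $H\log^+y$ belongs to $L^p$. By \eqref{eq:Ealt} and \eqref{eq:theta},
\[
\Bigl\|E(t)-\frac\ell tH\Bigl(\frac\cdot\ell\Bigr)\Bigr\|_p\le C_p\,\ell^{1/p-\beta}\le C_p\,t^{-\gamma_p}.
\]
We have $\|H\|_\infty=1$. By \eqref{eq:H}, $|\{H>\lambda\}|=\lambda^{-q}+\lambda^{-\beta}-2\lambda$ for $0<\lambda<1$. Thus, for finite $p$,
\[
\|H\|_p^p=\frac p{p-q}+\frac p{p-\beta}-\frac{2p}{p+1}.
\]
Since $t^{1/p-\beta}\le t^{-\gamma_p}$, \eqref{eq:overlap} becomes
\[
\|W(t)-w^R(t)\|_p=N_p\,\ell^{1+1/p}/t+O(t^{-\gamma_p}).
\]
Together with \eqref{eq:remainder}, this proves \eqref{eq:two-term}. Finally,
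\[
\ell^{1+1/p}/t=t^{-\gamma_p}(kL)^{(1+1/p)/\alpha},\qquad kL\sim\kappa\log t,
\]
and \eqref{eq:limit} follows.
\end{proof}

The counterexamples in Theorem~\ref{thm:optimal} are built from distant bumps.

\begin{lemma}\label{lem:bump}
There are $\varepsilon,c_1>0$, depending only on $\alpha$, $f$, and $u_\pm$, with the following property. Let $\rho\ge1$, $\rho^{-\beta}\le h\le1$, and $T=\varepsilon\rho/h$. If $x_0$ is large enough, depending on $\rho$ and $h$, then every bounded $u_0\ge w_0^R+h\one_{[x_0-\rho,x_0+\rho]}$ satisfies
\[
\|u(T)-v(T)\|_p\ge c_1h\rho^{1/p},\qquad 1\le p\le\infty .
\]
\end{lemma}

\begin{proof}
By comparison, we may assume that $u_0=w_0^R+h\one_{[x_0-\rho,x_0+\rho]}$. By comparison and \eqref{eq:contraction}, $z=u-v$ then satisfies $0\le z\le h$. Take $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\int\psi=1$. Put
\[
\Psi(t,x)=\psi\bigl((x-x_0-\sigma_+t)/\rho\bigr),\qquad I(t)=\int z\Psi\,dx,
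\]
so that $I(0)=h\rho$. With $c$ as in \eqref{eq:c},
\[
I'(t)=\int z\,\bigl[(c-\sigma_+)\Psi_x-\La\Psi\bigr]\,dx .
\]
Here $|c-\sigma_+|\le C(h+|v-u_+|)$ and $\|\La\Psi\|_1\le C\rho^{-\beta}\le Ch$. Therefore
\[
|I'(t)|\le Ch^2+C\int_{x_0-\rho+\sigma_+t}^\infty|v-u_+|\,dx .
\]
By \eqref{eq:v} and dominated convergence, the integral of the last term over $(0,T)$ tends to zero as $x_0\to\infty$. For small $\varepsilon$ and large $x_0$ we get $I(T)\ge h\rho/2$. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(i) Let $z=u-v$ and $\lambda_t=\ell/t=e^{-L}$. Theorem~\ref{thm:main} applies to $v$, so it suffices to show that $\|z(t)\|_p=o(\lambda_t\ell^{1/p})$. By \eqref{eq:class} and \eqref{eq:contraction},
\[
\sup_{t>0}Y_\lambda(z(t))=o\bigl(\lambda^{1-q}\log^q(1/\lambda)\bigr)\qquad\text{as }\lambda\downarrow0 .
\]
By \eqref{eq:theta}, $\lambda_t^{-q}L^q=k^{-q}\ell$. So for each fixed $\eta>0$,
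\[
Y_{\eta\lambda_t}(z(t))=o(\lambda_t\ell)=o(t\lambda_t^2).
\]
Since $z_x\le1/(c_0t)$, \eqref{eq:triangle} gives $\|z(t)\|_\infty\le\eta\lambda_t+o(\lambda_t)$. Hence $\|z(t)\|_\infty=o(\lambda_t)$. For finite $p>q$ and large $t$, \eqref{eq:Y} then gives
\[
\|z(t)\|_p^p=p(p-1)\int_0^{\lambda_t}\lambda^{p-2}Y_\lambda(z(t))\,d\lambda
=o(\lambda_t^{p-q}L^q)=o(\lambda_t^p\ell).
\]

For the other two assertions, let $\rho_j=e^j$ and
\[
u_0=w_0^R+\sum_{j\ge j_0}h_j\one_{[x_j-\rho_j,x_j+\rho_j]} .
\]
We choose the $x_j$ so that the intervals are disjoint and Lemma~\ref{lem:bump} applies to each of them, with $T_j=\varepsilon\rho_j/h_j$. If $h_j$ decreases to zero, and $j$ is the last index with $h_j>\lambda$, then
\begin{equation}\label{eq:bumps}
\lambda|\{|u_0-w_0^R|>\lambda\}|^{1/q}\le Ch_j\rho_j^\beta .
\end{equation}

(ii) Take $h_j=Kj\rho_j^{-\beta}$ with $K\ge1$. Choose $j_0$ so large that $h_j$ is decreasing and $h_j\le e^{-\beta j/2}$ for $j\ge j_0$. The right-hand side of \eqref{eq:bumps} is $CKj=O(\log(1/\lambda))$. Also $T_j=\varepsilon\rho_j^\alpha/(Kj)$, so that $\ell(T_j)^\alpha\sim\kappa\alpha\varepsilon\rho_j^\alpha/K$. For large $j$, the lemma gives
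\[
\|u(T_j)-v(T_j)\|_p\ge c_1\varepsilon\,\frac{\rho_j^{1+1/p}}{T_j}
\ge c_2K^{(1+1/p)/\alpha}\,\frac{\ell(T_j)^{1+1/p}}{T_j},
\]
with $c_2>0$ independent of $K$. Choose $K$ with $c_2K^{(1+1/p)/\alpha}>2N_p$. Then $u$ and $v$ cannot both satisfy \eqref{eq:limit}. Since $v$ does, $u$ does not.

(iii) Take $j_0=1$ and $h_j=\rho_j^{-\beta}$. By \eqref{eq:bumps}, $M<\infty$. Here $T_j=\varepsilon\rho_j^\alpha$, and the lemma gives
\[
\|u(T_j)-v(T_j)\|_p\ge c_1\rho_j^{1/p-\beta}=c_1(T_j/\varepsilon)^{-\gamma_p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
By \eqref{eq:contraction}, $\|u(t)-v(t)\|_p$ is bounded. So it suffices to treat $u=v$.

\smallskip\noindent{\bf Case 1}: $p=1$. The second derivative of $w^R(1,\cdot)$ consists of nonzero atoms at $\sigma_\pm$ and a smooth density on $[\sigma_-,\sigma_+]$. Its total mass is zero. Let $d(y)=\min_\pm|y-\sigma_\pm|$. By \eqref{eq:riesz}, $g$ is smooth away from $\sigma_\pm$, unbounded near $\sigma_\pm$, and satisfies $|g|\le Cd^{-\beta}(1+d)^{-1}$. Hence $\zeta$ is smooth away from $\sigma_\pm$, and
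\[
|\zeta|\le Cd^{-\beta}\log(1+1/d).
\]
Thus $0<\|\zeta\|_r<\infty$ for $1\le r<q$. Differentiating \eqref{eq:zeta} shows that, away from $\sigma_\pm$,
\[
\mathcal L\zeta=-g,\qquad\text{where}\quad \mathcal L\phi=(1-\beta)\phi+\bigl((a(y)-y)\phi\bigr)' .
\]
Let $\zeta_n=\chi_n\zeta\in C_c^\infty(\R)$, where
\[
\chi_n(y)=\chi(n|y-\sigma_+|)\,\chi(n|y-\sigma_-|)\,\bigl(1-\chi(|y|/n)\bigr).
\]
Since $|a(y)-y|\le d(y)$, the functions $(a-y)\chi_n'$ are uniformly bounded. They also tend to zero pointwise. By dominated convergence, $\zeta_n\to\zeta$ in $L^1$ and
\[
e_n:=\|\mathcal L\zeta_n+g\|_1=\|(1-\chi_n)g+(a-y)\chi_n'\zeta\|_1\longrightarrow0 .
\]

Put $Z=t^{-\beta}\zeta_n(x/t)$ and $\widetilde U=w^R+Z$. Since $f'(w^R)=a(x/t)$,
\[
\mathcal N(\widetilde U)=t^{-\alpha}(\mathcal L\zeta_n+g)(x/t)+\La Z+\bigl[f(w^R+Z)-f(w^R)-f'(w^R)Z\bigr]_x .
\]
The last term is bounded by $C_n(Z^2|w^R_x|+|ZZ_x|)$. Hence
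\[
\|\mathcal N(\widetilde U)\|_1\le e_nt^{-\beta}+C_nt^{-2\beta}.
\]
The function $\widetilde U$ is only Lipschitz, so we set $U_n=\varrho*\widetilde U$, where $\varrho$ is a fixed compactly supported mollifier in $x$. Then $U_n$ is regular, and
\[
\mathcal N(U_n)=\varrho*\mathcal N(\widetilde U)+\int\varrho(x-r)\bigl[f'(U_n(t,x))-f'(\widetilde U(t,r))\bigr]\widetilde U_x(t,r)\,dr .
\]
We have $\|\widetilde U_x\|_\infty\le C_n/t$ and $\|\widetilde U_x\|_1\le C_n$. So the last term has $L^1$ norm at most $C_n/t$, and $\|U_n-\widetilde U\|_1\le C_n$. Lemma~\ref{lem:truncation}, with $\lambda=\nu=0$, and \eqref{eq:v} give
\begin{equation}\label{eq:L1}
\|v(t)-\widetilde U(t)\|_1\le C_n+2\int_1^t\bigl(e_ns^{-\beta}+C_ns^{-2\beta}+C_ns^{-1}\bigr)\,ds .
\end{equation}
Consequently,
\[
\limsup_{t\to\infty}t^{\beta-1}\|v(t)-w^R(t)-t^{-\beta}\zeta(\cdot/t)\|_1\le\frac{2e_n}{1-\beta}+\|\zeta-\zeta_n\|_1 .
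\]
Letting $n\to\infty$ settles this case.

\smallskip\noindent{\bf Case 2}: $1<p<q$. By \eqref{eq:P2}, \eqref{eq:P3}, and the fact that $E=0$ for $x\ge t$, we have $\|E(t)\|_r\le C_rt^{1/r-\beta}$ for $1\le r<q$. Together with \eqref{eq:L1} for one fixed $n$, this gives $\|v(t)-W(t)\|_1\le Ct^{1-\beta}$. Lemmas~\ref{lem:critical} and~\ref{lem:interp}(ii) now yield
\begin{equation}\label{eq:vW}
\|v(t)-W(t)\|_r\le C_rt^{1/r-\beta}\ \ (1\le r<q),\qquad \|v(t)-W(t)\|_q\le C(1+\log t)^\beta .
\end{equation}
Thus the functions $y\mapsto t^\beta(v-w^R)(t,ty)-\zeta(y)$ are bounded in $L^r$ for each $r\in[1,q)$. By Case~1, they tend to zero in $L^1$. By H\"older's inequality, they tend to zero in $L^p$.

\smallskip\noindent{\bf Case 3}: $p=q$. For $y\ge1$, $H(y)^q=(y+H(y))^{-1}=y^{-1}+O(y^{-2})$. Therefore
\[
\|E(t)\|_q^q=(kL)^q\int_{-\infty}^1H^q\,dy+k^q\int_1^{e^L}H^q\,(L-\log y)^q\,dy
=\frac{k^qL^{q+1}}{q+1}+O(L^q).
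\]
Since $q+1=\alpha/\beta$ and $L\sim(\beta/\alpha)\log t$, we get $\|E(t)\|_q\sim\kappa(\beta/\alpha)^{2\beta}(\log t)^\alpha$. The conclusion follows from \eqref{eq:overlap} and \eqref{eq:vW}.
\end{proof}

\section{Applications}\label{sec:app}

We first consider the radiating-gas model studied in \cite{PS2},
\begin{equation}\label{eq:gas}
u_t+\La u-\Delta(1-\Delta)^{-1}u+\sum_{i=1}^nuu_{x_i}=0\qquad\text{in }(0,\infty)\times\R^n,
\end{equation}
where now $\La=(-\Delta)^{\alpha/2}$. In this application, $w^R$, $W$, and $N_p$ refer to the Burgers flux. Assume that $u_0-w_0^R(x_1)\in L^1(\R^n)\cap L^\infty(\R^n)$. By \cite[Theorem~4 and Section~4]{PS2}, there is a global smooth solution, and
\begin{equation}\label{eq:gas-split}
u(t,x)=V(t,x_1)+z(t,x),\qquad \|z(t)\|_{L^\infty(\R^n)}=O(t^{-n/\alpha}).
\end{equation}
Here $V$ is the bounded solution of \eqref{eq:gas} in one dimension with datum $w_0^R$. Phan and Stefanov prove a bound of the form \eqref{eq:PS} for $V$. In the remark following that theorem, they conjecture that the rate is optimal for \eqref{eq:gas}. The next result confirms that the algebraic exponent is optimal and identifies the logarithmic power.

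\begin{theorem}\label{thm:gas}
Let $\alpha\in(1,2)$. The conclusions of Theorem~\ref{thm:main} hold for $V$, with $M=0$. In every dimension $n\ge1$, the solution $u$ above satisfies
\[
\|u(t)-w^R(t,x_1)\|_{L^\infty(\R^n)}\sim\kappa^{1/\alpha}\,t^{-(\alpha-1)/\alpha}(\log t)^{1/\alpha}.
\]
\end{theorem}

\begin{proof}
In one dimension, the additional operator is
\[
\mathcal J\phi=\phi-K*\phi=-K*\phi'',\qquad K(x)=\tfrac12e^{-|x|}.
\]
It is bounded on $L^\infty$, commutes with derivatives and translations, and annihilates constants. In particular, the usual bootstrap in Duhamel's formula, with forcing $-\mathcal JV$, gives $V$ the regularity stated in Theorem~\ref{thm:exist}. We check that the proof of Theorem~\ref{thm:main} applies with $\La+\mathcal J$ in place of $\La$, with $V$ in place of $v$, and with the same approximate solution $U=A$.

For convex $\eta$ we have $\mathcal J\eta(z)\le\eta'(z)\mathcal Jz$. Since $\varphi_R(x-r)\le2(1+r^2)\varphi_R(x)$, we also have
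\[
|\mathcal J\varphi_R|\le CR^{-2}K*\varphi_R\le CR^{-2}\varphi_R .
\]
So Lemma~\ref{lem:linear} holds for the new operator. Moreover, $\mathcal JS\in L^1$ for the smooth step $S$. Corollary~\ref{cor:comparison} and Lemma~\ref{lem:truncation} therefore follow as before.

The residual of $A$ gains the single term $-K*A_{xx}$. By \eqref{eq:theta}, \eqref{eq:Hdecay}, and \eqref{eq:Q},
\[
\|A_{xx}\|_1\le C/t,\qquad \|A_{xx}\|_\infty\le C/(t\ell).
\]
Since $\ell\ge\ell(1)>0$, this term satisfies \eqref{eq:negligible} with $i=1$. The proofs of Lemma~\ref{lem:critical} and Theorem~\ref{thm:main} use nothing else about the equation, so they apply to $V$. The last assertion follows from \eqref{eq:gas-split}, because $n>\alpha-1$.
\end{proof}

Our second application is to planar waves for
\begin{equation}\label{eq:planar}
u_t+(-\Delta)^{\alpha/2}u+d\cdot\nabla(u^2)=0\quad\text{in }(0,\infty)\times\R^2,\qquad d=(d_1,d_2),\quad d_1>0 .
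\end{equation}
Let $v$ and $w^R$ now correspond to the flux $f(u)=d_1u^2$ and the end states $0$ and $1$. The following result replaces the upper bound of \cite[Theorem~4.2]{PS1} by an asymptotic equality.

\begin{theorem}
Let $\alpha\in(1,2)$, $u_0\in L^\infty(\R^2)$, and $u_0-\one_{\{x_1>0\}}\in L^1(\R^2)$. Then the bounded solution of \eqref{eq:planar} satisfies
\[
\|u(t)-w^R(t,x_1)\|_{L^\infty(\R^2)}\sim\frac{\kappa^{1/\alpha}}{2d_1}\,t^{-(\alpha-1)/\alpha}(\log t)^{1/\alpha}.
\]
\end{theorem}

\begin{proof}
The function $v(t,x_1)$ solves \eqref{eq:planar} and is nondecreasing in $x_1$. The stability estimate of Karch, Pude\l ko, and Xu~\cite[Theorem~4.1]{KPX}, applied as in \cite[Section~4]{PS1}, gives
\[
\|u(t)-v(t,x_1)\|_{L^\infty(\R^2)}=O(t^{-2/\alpha}).
\]
It remains to apply \eqref{eq:limit} to $v$, with $p=\infty$ and $b_\pm=1/(2d_1)$.
\end{proof}

\end{document}
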